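# Action variables for the confined and angular Calogero–Moser systems of all Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We show that the rational Calogero–Moser system in a harmonic well, attached to any finite Coxeter group and any positive couplings, is globally equivalent to a system of free oscillators. The frequencies are the degrees of the group, and the equivalence is a real analytic canonical transformation. It also linearizes the angular Calogero–Moser system. Hence the angular system, and the Calogero–Moser system in any analytic central field, are Liouville integrable with analytic integrals. Finally we lift the action variables to commuting formal pseudodifferential operators.*

## Introduction.

Gallavotti and Marchioro [11] found that the Calogero system of $n$ particles in a harmonic well has the partition function of $n$ oscillators with frequencies $1,\dots,n$. They suggested that a canonical transformation should account for this. That case was treated by Françoise [10], using Lax matrices (see also [1]). For an arbitrary finite Coxeter group, the motion is known to be periodic and its equations can be linearized algebraically [4]. The small oscillations have the degrees of the group as frequencies [5].

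Separating the radial variable, one obtains the angular Calogero–Moser system on a spherical chamber. It has the maximal number of independent integrals, and its quantum spectrum is known ([9], [12]). These integrals do not commute, and its Liouville integrability has remained an open problem (see [8], [9], [12]). Action variables were constructed for the dihedral groups in [16]. In higher rank we know of no complete commuting family of analytic integrals, even for the symmetric group. The general method of Bolsinov and Jovanović [3] turns non-commuting integrals into commuting ones, but it uses cut-off functions, so it gives neither analytic integrals nor action variables.

Here we construct global analytic action variables for both systems, for all groups and all positive couplings (Theorem 1.1). We then quantize them to all orders in $\hbar$ (Theorem 5.1). We do not claim that these integrals are polynomial in the momenta. Whether a complete commuting family of polynomial integrals, or of differential operators, always exists is not decided here.

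The proof uses a two-dimensional torus, generated by the energy and the angular momentum (sect. 2). We find its weights at the equilibrium (sect. 3) and linearize its action globally (sect. 4). In the smooth category, a general linearization theorem of this kind is due to Karshon and Ziltener [14]. The convexity of the Hamiltonian lets us carry out each step analytically.

## 1. The systems and their action variables.

*1.1. Notation.* Let $V$ be a Euclidean space of dimension $n$, $W\ne\{1\}$ a finite group generated by reflections of $V$, and $C$ an open chamber. Let $R_+$ contain one normal vector $\alpha$ for each mirror, with $(\alpha,\alpha)=2$ and $(\alpha,x)>0$ on $C$. Fix couplings $c_\alpha>0$, constant on $W$-orbits of mirrors, and set $E=\sum_{\alpha\in R_+}c_\alpha$.

Let $P_1,\dots,P_n$ be basic homogeneous invariants, of degrees $d_j$, numbered so that $d_1=2$. They separate the $W$-orbits, and their differentials are independent at each point of $C$. We also have $\sum d_j=n+|R_+|$ and $\prod d_j=|W|$.

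On $M=T^*C=C\times V$, with $\{p_a,x_b\}=\delta_{ab}$, set
$$
U=\sum_{\alpha\in R_+}\frac{c_\alpha^2}{(\alpha,x)^2},\qquad H_0=\tfrac12|p|^2+U,\qquad H=H_0+\tfrac12|x|^2 .
$$
The Hessian of $H$ is positive definite everywhere, and the sets $\{H\le a\}$ are compact.

Let $\Sigma$ be the intersection of $C$ with the unit sphere. Polar coordinates identify $M$ with $T^*\mathbf R_{>0}\times T^*\Sigma$. The angular Hamiltonian on $T^*\Sigma$ is $\frac12|p_\Sigma|^2+U|_\Sigma$. We write it as $\frac12\ell^2$, with $\ell>0$ analytic. Then
$$
H_0=\frac{p_r^2}{2}+\frac{\ell^2}{2r^2},\qquad H-\ell=\frac{p_r^2}{2}+\frac12\Big(r-\frac{\ell}{r}\Big)^2 .\tag{1}
$$
So $N=\{H=\ell\}$ is the submanifold $\{p_r=0,\ r^2=\ell\}$. The projection $N\to T^*\Sigma$ is an analytic symplectomorphism, and $dH=d\ell$ at the points of $N$.

*1.2. Statements.* Endow $\mathbf C^n$ with its standard symplectic form, and set $I_j=\frac12|w_j|^2$.

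**Theorem 1.1.** *There is a real analytic symplectomorphism of $M$ onto $\mathbf C^n$, under which*
$$
H=E+\sum_{j=1}^n d_jI_j,\qquad \ell=E+\sum_{j=2}^n d_jI_j .\tag{2}
$$

This will be proved in sects. 2–4.

**Corollary 1.2.** *(i) There is an analytic symplectomorphism of $T^*\Sigma$ onto $\mathbf C^{n-1}$, under which the angular Hamiltonian becomes $\frac12\big(E+\sum_{j\ge2}d_jI_j\big)^2$.*

*(ii) For any analytic function $v$ on $\mathbf R_{>0}$, the Hamiltonian $H_0+v(|x|)$ has $n$ commuting analytic integrals on $M$, independent on a dense open set.*

*(iii) For $\beta>0$,*
$$
\int_V e^{-\beta(|x|^2/2+U(x))}\,dx=(2\pi/\beta)^{n/2}e^{-\beta E}.
$$

**Proof.** By (2), $N$ corresponds to the hyperplane $w_1=0$. This gives (i).

Let $I_2',\dots,I_n'$ be the action variables of (i), pulled back from $T^*\Sigma$ to $M$. They commute with each other and with $r$, $p_r$ and $\ell$. By (1) they commute with $H_0+v$. These $n$ functions are independent where $p_rI_2'\cdots I_n'\ne0$, which proves (ii).

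Finally, (2) gives $\int_Me^{-\beta H}=e^{-\beta E}\prod_j 2\pi/(\beta d_j)$. Integrating over $p$ and summing over the $|W|=\prod d_j$ chambers, we get (iii). ∎

## 2. The torus action.

*2.1. Invariant polynomials and $sl_2$.* Let $\hat H_0=-\frac12\hbar^2\Delta+U$. The following fact goes back to Heckman [13]; we recall its proof.

**Proposition 2.1.** *If $P(x)$ is an invariant polynomial of degree $d$, then $(\operatorname{ad}\hat H_0)^{d+1}P=0$ and $\{H_0,\cdot\}^{d+1}P=0$.*

**Proof.** For $\hbar>0$, choose $k_\alpha>0$ with $k_\alpha(k_\alpha-\hbar)=c_\alpha^2$. The Dunkl operators
$$
D_\xi=\hbar\partial_\xi-\sum_{\alpha\in R_+}k_\alpha\frac{(\alpha,\xi)}{(\alpha,x)}s_\alpha
$$
commute. The sum of their squares over an orthonormal basis is
$$
L=\hbar^2\Delta-2\sum_{\alpha\in R_+}(\alpha,x)^{-2}k_\alpha(k_\alpha-\hbar s_\alpha)
$$
([6], [13]). So $[L,(\xi,x)]=2\hbar D_\xi$ and $[L,D_\xi]=0$. By the Leibniz rule, $(\operatorname{ad}L)^{d+1}P=0$.

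Both $L$ and $P$ preserve the invariant functions, on which $L$ acts as $-2\hat H_0$. This gives the first identity, which is polynomial in $\hbar$. Dividing it by $\hbar^{d+1}$ and taking semiclassical symbols, we get the second. ∎

Set $e=\frac12|x|^2$, $h=(x,p)$ and $f=H_0$. Then $(e,h,-f)$ is an $sl_2$-triple for the Poisson bracket, and $H=e+f$. If $P$ is a nonzero homogeneous invariant of degree $d$, then $\{e,P\}=0$ and $\{h,P\}=d\cdot P$. By Prop. 2.1, $P$ generates an irreducible $sl_2$-module of dimension $d+1$. On this module $\{H,\cdot\}$ is diagonalizable, with eigenvalues
$$
im,\qquad m=d,\ d-2,\ \dots,\ -d.\tag{3}
$$

*2.2. Periodicity.*

**Proposition 2.2.** *The flows of $H$ and $\ell$ are complete, commute, and are $2\pi$-periodic. So they define an analytic Hamiltonian action of $T=(\mathbf R/2\pi\mathbf Z)^2$ on $M$.*

**Proof.** By (1), $\{H,\ell\}=0$. Both flows preserve the compact level sets of $H$, so they are complete.

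By (3), the time $2\pi$ map of $H$ preserves the $2n$ functions
$$
P_j(x),\qquad \{H_0,P_j\}=dP_j(x)\cdot p .\tag{4}
$$
The first $n$ of them determine $x\in C$, and the others then determine $p$. So this map is the identity.

The flows of $H$ and $\ell$ preserve $N$ and agree on it. The flow of $\ell$ moves only the $T^*\Sigma$-component of a point, and $N\to T^*\Sigma$ is bijective. So this flow is $2\pi$-periodic as well. ∎

## 3. The equilibrium.

The frequencies in the next statement are those of [5]. We include a uniform proof.

**Proposition 3.1.** *The function $H$ has a unique critical point $m_0$, and $H(m_0)=\ell(m_0)=E$. In suitable linear symplectic coordinates on $T_{m_0}M$, the quadratic parts of $H$ and $\ell$ are $\sum_{j\ge1}d_jI_j$ and $\sum_{j\ge2}d_jI_j$.*

**Proof.** If $a_\alpha$ and $b_\alpha$ are constant on $W$-orbits of mirrors, then
$$
\sum_{\alpha\ne\beta}a_\alpha b_\beta\frac{(\alpha,\beta)}{(\alpha,x)(\beta,x)}=0 .\tag{5}
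$$
Indeed, the product of this sum with $\prod(\alpha,x)$ is an anti-invariant polynomial of degree less than $|R_+|$.

Let $S=\frac12|x|^2-\sum c_\alpha\log(\alpha,x)$. Taking $a=b=c$ in (5), we get
$$
H=\tfrac12|p|^2+\tfrac12|\nabla S|^2+E .
$$
The function $S$ is strictly convex and proper on $C$, so it has a unique critical point $x_0$. It satisfies
$$
x_0=\sum_{\alpha\in R_+}\frac{c_\alpha\,\alpha}{(\alpha,x_0)} .\tag{6}
$$
Then $m_0=(x_0,0)$ is a minimum of $H$, with value $E$. By convexity it is the only critical point. The quadratic part of $H$ is $\frac12|p|^2+\frac12|Kq|^2$, where $q=x-x_0$ and
$$
K=S''(x_0)=1+\sum_{\alpha\in R_+}\frac{c_\alpha\,\alpha\otimes\alpha}{(\alpha,x_0)^2}.
$$
So the frequencies of the linearized flow are the eigenvalues of $K$.

By (3), $P_j$ is a sum of eigenfunctions of the flow of $H$, with frequencies at most $d_j$ in absolute value. The same is then true of its differential at $m_0$, for the linearized flow. Hence $\nabla P_j(x_0)$ lies in the sum of the eigenspaces of $K$ with eigenvalues at most $d_j$. These gradients are independent. So, for each $k$, the $k$-th smallest eigenvalue of $K$ is at most the $k$-th smallest degree.

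Now pair (6) with $\sum_\beta\beta/(\beta,x_0)$, and use (5) with $a=c$, $b=1$. We find $|R_+|=2\sum c_\alpha(\alpha,x_0)^{-2}$. So $\operatorname{tr}K=n+|R_+|=\sum d_j$, and the eigenvalues of $K$ are exactly the degrees.

By (6) we also have $Kx_0=2x_0$ and $|x_0|^2=E$. Choose orthonormal coordinates $q_j$ diagonalizing $K$, with $q_1$ along $x_0$, and set $I_j=(p_j^2+d_j^2q_j^2)/2d_j$. The quadratic part of $H$ is then $\sum d_jI_j$.

At $m_0$ we have $p_r=0$ and $r^2=H=E$, so (1) gives $\ell=E$. Thus $m_0\in N$ and $d\ell(m_0)=0$. The differentials of $p_r$ and $r-\ell/r$ at $m_0$ are therefore $p_1$ and $2q_1$. By (1), the quadratic part of $H-\ell$ is $\frac12p_1^2+2q_1^2=2I_1$. ∎

## 4. Global linearization.

**Proposition 4.1.** *Let $M\subset\mathbf R^{2n}$ be convex and open, with the standard symplectic form $\omega$. Let $H$ be an analytic function on $M$, with positive definite Hessian and compact sublevel sets, and let $m_0$ be its minimum. Suppose that a torus $T$ acts analytically on $M$, preserving $\omega$ and $H$, and that the flow of $H$ is a one-parameter subgroup of $T$.*

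*Then there is a $T$-equivariant analytic symplectomorphism of $M$ onto $T_{m_0}M$, taking $m_0$ to $0$.*

**Proof.** We may assume that $m_0=0$ and $H(0)=0$. The origin is fixed by $T$. Let $H_2$ be the quadratic part of $H$.

*Step 1. An Euler field.* For $y\in M$, set
$$
A(y)=\int_0^1H''(ty)\,dt,\qquad B(y)=2\int_0^1(1-t)H''(ty)\,dt .
$$
These symmetric matrices are positive definite and analytic in $y$, and $A(0)=B(0)$. By Taylor's formula, $\nabla H(y)=A(y)y$ and $2H(y)=(y,B(y)y)$. So the analytic vector field $Z(y)=A(y)^{-1}B(y)y$ satisfies
$$
Z(H)=2H,\qquad Z(y)=y+O(|y|^2).\tag{7}
$$
Both properties are kept when we average $Z$ over $T$, so we may take $Z$ invariant. Its flow $Z_s$ multiplies $H$ by $e^{2s}$. Since the sublevel sets are compact, this flow is complete, and $Z_{-s}(y)\to0$ as $s\to+\infty$.

*Step 2. Linearization of the action.* All eigenvalues of the linear part of $Z$ equal $1$, so they lie in the Poincaré domain and are non-resonant. By Poincaré's theorem ([2], Ch. 5), there is an analytic germ $\varphi:(M,0)\to(T_0M,0)$, tangent to the identity, which takes $Z$ to the linear Euler field.

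This germ is unique, since an analytic germ commuting with the dilations is linear. For $g\in T$, the germ $(d_0g)^{-1}\circ\varphi\circ g$ has the same properties. So $\varphi$ is equivariant.

Extend it to $M$ by $\varphi(y)=e^s\varphi(Z_{-s}y)$, for $s$ large. The extension is an equivariant analytic local diffeomorphism. It is injective, because $Z_{-s}$ brings any two points near $0$. It is surjective, because its image contains a neighbourhood of $0$ and is stable under all dilations. By (7), $H\circ\varphi^{-1}$ is homogeneous of degree $2$, so it equals $H_2$.

*Step 3. Linearization of the symplectic form.* We use Moser's method [17]. Let $\Omega=(\varphi^{-1})^*\omega$. For $0\le t\le1$, let $\Omega_t$ be the form whose value at $y$ is the value of $\Omega$ at $ty$. These are invariant symplectic forms on $T_0M$, analytic in $(t,y)$. We have $\Omega_1=\Omega$, and $\Omega_0$ is the constant form $\omega$.

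The flow of $H$ has become the flow of a linear field $\xi$, with $\iota_\xi\Omega=-dH_2$. Since $\xi$ and $dH_2$ are both linear in $y$,
$$
\iota_\xi\Omega_t=-dH_2\qquad\text{for all }t.\tag{8}
$$
Write $\dot\Omega_t=\partial\Omega_t/\partial t$, and let
$$
\sigma_t|_y=\int_0^1s\,\dot\Omega_t|_{sy}(y,\cdot)\,ds
$$
be its radial primitive. This form is invariant and analytic, and it vanishes at $0$. By (8), $\iota_\xi\dot\Omega_t=0$. As $\xi(sy)=s\xi(y)$, it follows that $\sigma_t(\xi)=0$.

Define $Y_t$ by $\iota_{Y_t}\Omega_t=-\sigma_t$. Then
$$
dH_2(Y_t)=\Omega_t(Y_t,\xi)=-\sigma_t(\xi)=0 .
$$
So $Y_t$ is tangent to the compact ellipsoids $H_2=\text{const}$, and its flow $\psi_t$ exists on all of $T_0M$ for $0\le t\le1$. This flow is analytic and equivariant, fixes $0$, and satisfies $\psi_t^*\Omega_t=\Omega_0$. The map $\psi_1^{-1}\circ\varphi$ has the required properties. ∎

**Proof of Theorem 1.1.** Apply Prop. 4.1 to the torus of Prop. 2.2. In the new coordinates the flows of $H$ and $\ell$ coincide with their linearizations at $m_0$. So each of these functions is its value at $m_0$ plus its quadratic part. These are given by Prop. 3.1. ∎

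## 5. Quantization of the action variables.

*5.1. Statement.* Let $\mathcal A=C^\infty(M)[[\hbar]]$, with the Moyal product, be the algebra of formal semiclassical pseudodifferential operators on $C$. Differential operators are identified with their Weyl symbols. Let $\mathcal A_\Sigma\subset\mathcal A$ be the corresponding algebra of operators on $\Sigma$; it is a star product on $T^*\Sigma$.

For $a\in\mathcal A$, set $\delta_a=\frac i\hbar[a,\cdot]=\{a,\cdot\}+O(\hbar)$. If the principal symbol of $a$ is real and has a complete flow, the automorphisms $\exp(t\delta_a)$ are defined order by order in $\hbar$.

The quantum Hamiltonian is $\hat H=\hat H_0+\frac12|x|^2$. Since $e$ and $h$ are quadratic, the elements $\frac i\hbar(e,h,-f)$ form an $sl_2$-triple in $\mathcal A[\hbar^{-1}]$. Its Casimir element, suitably normalized, is
$$
\Lambda=2(ef+fe)-h^2+\hbar^2=-\hbar^2\Delta_\Sigma+2U|_\Sigma+\tfrac14\hbar^2(n-2)^2 .
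$$
Up to a constant, $\frac12\Lambda$ is the quantum angular Hamiltonian. Let $\hat\ell\in\mathcal A_\Sigma$ be the square root of $\Lambda$ with principal symbol $\ell$. It commutes with $\hat H$.

**Theorem 5.1.** *There are commuting elements $\hat I_1,\dots,\hat I_n$ of $\mathcal A$, with principal symbols $I_j$, such that*
$$
\hat H=E_1+\sum_{j=1}^nd_j\hat I_j,\qquad \hat\ell=E_2+\sum_{j=2}^nd_j\hat I_j ,
$$
*where $E_1,E_2\in E+\hbar\mathbf C[[\hbar]]$. Likewise, the action variables of Cor. 1.2 (i) lift to commuting elements of $\mathcal A_\Sigma$, for which a formula of the second kind holds.*

*5.2. Quantum periodicity.*

**Proposition 5.2.** *We have $\exp(2\pi\delta_{\hat H})=\exp(2\pi\delta_{\hat\ell})=1$.*

**Proof.** By Prop. 2.1, each $P_j$ generates under $\delta_e,\delta_h,\delta_f$ an irreducible module $F_j\subset\mathcal A$ of dimension $d_j+1$. As in (3), $\exp(2\pi\delta_{\hat H})$ fixes $F_j$ pointwise.

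We recall Kostant's identity [15] for $sl_2$. Normalize the Casimir element so that it acts by $(\lambda+1)^2$ in highest weight $\lambda$. Let it act as $\kappa$ on a module $X$, and as $\kappa'$ on $F_j\otimes X$. Then
$$
\prod_m\big(\kappa'-(\sqrt\kappa+m)^2\big)=0,\qquad m=d_j,\ d_j-2,\ \dots,\ -d_j,
$$
the left side being a polynomial in $\kappa$ and $\kappa'$.

Take for $X$ the algebra $\mathcal A[\hbar^{-1}]$, with the action by left multiplication. The product map $F_j\otimes X\to X$ is a morphism of modules. Let $\mathsf L$ and $\mathsf R$ be the left and right multiplications by $\hat\ell$. Applying the identity to $a\otimes1$, we get
$$
\prod_m(\mathsf L+\mathsf R+m\hbar)(\mathsf L-\mathsf R-m\hbar)\,a=0\qquad(a\in F_j).
$$
The operators $\mathsf L+\mathsf R+m\hbar$ are invertible on $\mathcal A$, because $\ell>0$. So $\prod_m(\delta_{\hat\ell}-im)a=0$. The roots of this polynomial are simple and lie in $i\mathbf Z$, so $\exp(2\pi\delta_{\hat\ell})$ also fixes $F_j$ pointwise.

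Let $g$ be either of the two automorphisms. By Prop. 2.2, $g\equiv1$ modulo $\hbar$. If $g\ne1$, the first nonzero coefficient of $g-1$ is a derivation of $C^\infty(M)$, that is, a vector field. It kills the functions (4), which are local coordinates at every point. So it vanishes, a contradiction. ∎

*5.3. Proof of Theorem 5.1.* On a symplectic manifold with $H^2=0$, all star products are equivalent [7]. By Theorem 1.1 we may therefore identify $\mathcal A$ with the Moyal algebra of $\mathbf C^n$. In that algebra the $I_j$ commute, and $\delta_a=\{a,\cdot\}$ for $a$ quadratic. It is enough to find an automorphism, trivial modulo $\hbar$, which takes $\hat H$ and $\hat\ell$ to the functions $H$ and $\ell$ of (2), up to constants.

Suppose that, for some $k\ge1$ and up to constants,
$$
\hat H=H+\hbar^ka+O(\hbar^{k+1}),\qquad \hat\ell=\ell+\hbar^kb+O(\hbar^{k+1}).
$$
Let $\phi_t$ be the flow of $H$, and $\bar a$ the average of $a$ along it. Then
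$$
\exp(2\pi\delta_{\hat H})=1+2\pi\hbar^k\{\bar a,\cdot\}+O(\hbar^{k+1}).
$$
By Prop. 5.2, $\bar a$ is constant. The function $u=\frac1{2\pi}\int_0^{2\pi}t\,(a\circ\phi_t)\,dt$ satisfies $\{H,u\}=a-\bar a$. So the automorphism $\exp(\hbar^k\delta_u)$ replaces $a$ by the constant $\bar a$.

After this change, $[\hat H,\hat\ell]=0$ gives $\{H,b\}=0$. We repeat the argument for $b$, with the flow of $\ell$. The new function $u$ commutes with $H$, so $b$ becomes constant and $a$ is unchanged. We have thus passed from $k$ to $k+1$.

The product of all these automorphisms converges $\hbar$-adically, and we take for $\hat I_j$ the preimages of the $I_j$. For $\mathcal A_\Sigma$ the argument is the same, using Cor. 1.2 (i) and the single element $\hat\ell$. ∎

## References

[1] M. Adler, *Some finite dimensional integrable systems and their scattering behavior*, Commun. Math. Phys. 55 (1977), 195–230.

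[2] V. I. Arnold, *Geometrical methods in the theory of ordinary differential equations*, Springer, 1988.

[3] A. V. Bolsinov, B. Jovanović, *Noncommutative integrability, moment map and geodesic flows*, Ann. Global Anal. Geom. 23 (2003), 305–322.

[4] R. Caseiro, J.-P. Françoise, R. Sasaki, *Algebraic linearization of dynamics of Calogero type for any Coxeter group*, J. Math. Phys. 41 (2000), 4679–4686.

[5] E. Corrigan, R. Sasaki, *Quantum versus classical integrability in Calogero–Moser systems*, J. Phys. A 35 (2002), 7017–7061.

[6] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. AMS 311 (1989), 167–183.

[7] B. Fedosov, *Deformation quantization and index theory*, Akademie Verlag, 1996; M. Bertelson, M. Cahen, S. Gutt, *Equivalence of star products*, Class. Quantum Grav. 14 (1997), A93–A107.

[8] M. Feigin, T. Hakobyan, *On Dunkl angular momenta algebra*, JHEP 11 (2015), 107.

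[9] M. Feigin, O. Lechtenfeld, A. Polychronakos, *The quantum angular Calogero–Moser model*, JHEP 07 (2013), 162.

[10] J.-P. Françoise, *Canonical partition functions of Hamiltonian systems and the stationary phase formula*, Commun. Math. Phys. 117 (1988), 37–47.

[11] G. Gallavotti, C. Marchioro, *On the calculation of an integral*, J. Math. Anal. Appl. 44 (1973), 661–675.

[12] T. Hakobyan, O. Lechtenfeld, A. Nersessian, *The spherical sector of the Calogero model as a reduced matrix model*, Nucl. Phys. B 858 (2012), 250–266.

[13] G. J. Heckman, *A remark on the Dunkl differential-difference operators*, in Harmonic analysis on reductive groups, Progr. Math. 101 (1991), 181–191.

[14] Y. Karshon, F. Ziltener, *Hamiltonian group actions on exact symplectic manifolds with proper momentum maps are standard*, Trans. AMS 370 (2018), 1409–1428.

[15] B. Kostant, *On the tensor product of a finite and an infinite dimensional representation*, J. Funct. Anal. 20 (1975), 257–285.

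[16] O. Lechtenfeld, A. Nersessian, V. Yeghikyan, *Action-angle variables for dihedral systems on the circle*, Phys. Lett. A 374 (2010), 4647–4652.

[17] J. Moser, *On the volume elements on a manifold*, Trans. AMS 120 (1965), 286–294.
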